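\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}

\begin{document}
\baselineskip 13pt

\title[a short proof of a $p$-length bound]{a short proof of a $p$-length bound\\ for coprime actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D10, 20D45, 20C15}
\keywords{coprime action, $p$-length, regular orbit, chief factor, regular character}

\begin{abstract}
Ercan, G\"ulo\u{g}lu, K{\i}zmaz and Revin bounded the $p$-length of a solvable group $G$ by the length of a subgroup chain in a group $A$ which acts on $G$ coprimely and with regular orbits, provided that $C_G(A)$ is a $p'$-group. We give a short proof of their theorem from textbook results. It needs neither $A$-towers nor Turull's theorem on fixed points in modules.
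\end{abstract}

\maketitle

\section{introduction}

Throughout this paper groups are finite. When a group $A$ acts coprimely on a solvable group $G$, restrictions on $C_G(A)$ often bound the length of $G$ in terms of subgroup chains of $A$. For $B\leq A$ let $\ell(A:B)$ be the largest $n$ for which there is a chain $B=B_0<\dots<B_n=A$. As in \cite{EGKR}, we say that $A$ acts \emph{with regular orbits} on $G$ if, whenever $E$ is a proper subgroup of $A$ and $S$ is an $E$-invariant elementary abelian section of $G$, some $v\in S$ satisfies $C_E(v)=C_E(S)$. Our purpose is to give a simple proof of the main $p$-length bound of Ercan, G\"ulo\u{g}lu, K{\i}zmaz and Revin \cite[Theorem A]{EGKR}.

\begin{theorem}\label{A}
Suppose that $A$ acts coprimely and with regular orbits on a solvable group $G$, and that $C_G(A)$ is a $p'$-group for the prime $p$. Then $\ell_p(G)\leq \ell(A:B)$ for every $B\leq A$ with $\bigcap_{a\in A}[G,B]^a=1$.
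\end{theorem}

The proof in \cite{EGKR} is modelled on Turull's treatment of the Fitting height in \cite{Tu}. It constructs an $A$-tower with $\ell_p(G)$ terms that are $p$-groups, makes it irreducible by means of \cite{T}, and carries out a reduction on each of two consecutive terms. The decisive fixed point is then supplied by \cite[Theorem 1.1]{Tu}. We keep one idea from these papers, the downward induction on $B$, and apply it to a single chief factor. A $p$-chief factor is a chief factor of $p$-power order, and $B$ centralizes the factor $M/N$ if $[M,B]\leq N$. In Section 4 we deduce Theorem \ref{A} from the following statement.

\begin{theorem}\label{B}
Let $A$, $G$ and $p$ be as in Theorem \ref{A}. If a subgroup $B$ of $A$ centralizes a $p$-chief factor $W$ of $G$, then $\ell_p(G/C_G(W))<\ell(A:B)$.
\end{theorem}

Our fixed point comes from the next result, which is proved in Section 3. It makes no assumption about regular orbits on sections. What matters is that the character $\nu$ is chosen before the group $A$. We write $\rho_A$ for the regular character of $A$.

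\begin{theorem}\label{C}
Let a $p$-group $P$ act on a $q$-group $R$, where $p\ne q$ and both $P/Z(P)$ and $R/Z(R)$ are elementary abelian. Let $\theta\in\Irr(R)$ with $[R,P]\not\leq\ker\theta$. Then $P$ has a linear character $\nu$ of order $p$ with the following property.

Let $A$ be any $\{p,q\}'$-group acting on $RP$ and normalizing $R$ and $P$, with $C_A(\nu)=1$. If $\chi$ is a character of $RA$ such that $\chi_R$ is $P$-invariant and contains $\theta$, then $\chi_A$ contains $\rho_A$.
\end{theorem}

As a result the regular orbit hypothesis is used only once, on the set of conjugates of $\nu$. Theorem \ref{C} belongs to the line of results that begins with Hall and Higman \cite{HH}. Its closest predecessors known to us are \cite[Theorem 1.1]{Tu} and the regular character theorem in \cite{EG1}.

Turull and Yang have recently proved, with no hypothesis on orbits, that the Fitting height of $G$ is at most $\ell(A:1)$ when $A$ acts coprimely and $C_G(A)=1$. We know their work only through the account and the noncoprime adaptation in \cite{EG2}. Their method also considers the stabilizers of the conjugates of a linear functional. The results stated in \cite{EG2} do not include Theorem \ref{A}, in which $C_G(A)$ may be any solvable $p'$-group, and we do not use them.

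If $A$ acts on a set $\Omega$, then $C_A(\omega)$ denotes the stabilizer of $\omega\in\Omega$ and $C_A(\Omega)$ the kernel of the action. Other notation follows \cite{Go} and \cite{Is}.

\section{orbits and chief factors}

Besides the theorems of Clifford and Maschke and the inclusion $C_G(F(G))\leq F(G)$ for solvable $G$, we use the following standard facts.

\begin{itemize}
\item[(a)] (Glauberman \cite[13.8, 13.9]{Is}) Let $A$ act coprimely on a solvable group $G$, and let $GA$ act on a set on which $G$ is transitive. Then $A$ has fixed points, and they form one $C_G(A)$-orbit. In particular $G$ has $A$-invariant Sylow subgroups, and $C_{G/N}(A)=C_G(A)N/N$ for every $A$-invariant $N\lhd G$.

\item[(b)] (\cite[13.23]{Is}) Two finite $A$-sets are isomorphic if every subgroup of $A$ has equally many fixed points on both. In particular, if $A$ acts coprimely on an abelian group $X$, then $X$ and $\Irr(X)$ are isomorphic $A$-sets, because $X=C_X(C)\times[X,C]$ for all $C\leq A$.

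\item[(c)] (Thompson \cite[5.3.11]{Go}) A $p$-group $Q\neq1$ has a characteristic subgroup $T\neq 1$ such that $T/Z(T)$ is elementary abelian and every nontrivial $p'$-automorphism of $Q$ is nontrivial on $T$.

\item[(d)] (\cite[8.16, 6.17]{Is}) If $X$ acts coprimely on $R$ and fixes $\theta\in\Irr(R)$, then $\theta$ has a unique extension $\hat\theta$ to $RX$ whose determinant is trivial on $X$. It is called the canonical extension. The irreducible characters of $RX$ over $\theta$ are the products $\hat\theta\beta$ with $\beta\in\Irr(X)$.
\end{itemize}

The first lemma applies to a coset space a counting argument of Hartley and Turull \cite{HT}.

\begin{lemma}\label{orbit}
Let $E$ act coprimely on a solvable group $H$, and let $HE$ act on a set $\Omega$ on which $H$ is transitive. Suppose that every $E$-invariant elementary abelian section $S$ of $H$ has an element $v$ with $C_E(v)=C_E(S)$. Then $C_E(\omega)=C_E(\Omega)$ for some $\omega\in\Omega$.
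\end{lemma}

\begin{proof}
By (a), $E$ fixes a point of $\Omega$. Let $Y$ be the stabilizer of this point in $H$. Take an $E$-invariant normal series $1=H_0\leq\dots\leq H_r=H$ with elementary abelian factors, and put $S_i=H_i/(Y\cap H_i)H_{i-1}$. By (a), a subgroup $C$ of $E$ fixes exactly
\[|C_H(C):C_Y(C)|=\prod_{i=1}^r|C_{S_i}(C)|\]
points of $\Omega$. Hence $\Omega$ and $S_1\times\dots\times S_r$ are isomorphic $E$-sets by (b). Let $\omega$ correspond to $(v_1,\dots,v_r)$, where $C_E(v_i)=C_E(S_i)$ for each $i$.
\end{proof}

\begin{lemma}\label{long}
Let $G$ be solvable with $O_{p'}(G)=1$ and $\ell_p(G)=n\geq1$. Then $G$ has a characteristic $p$-subgroup $P\neq1$ such that $P/Z(P)$ is elementary abelian and $\ell_p(G/C_G(X))\geq n-1$ for every chief factor $X$ of $G$ of the form $P/P_1$.
\end{lemma}

\begin{proof}
Call a chief factor $X$ \emph{long} if $\ell_p(G/C_G(X))\geq n-1$. Choose $T\leq O_p(G)=F(G)$ as in (c), and let $K$ be the intersection of the centralizers of the chief factors of $G$ within $T$. A $p'$-element of $K$ centralizes $T$, hence $F(G)$, and so is trivial. Thus $K$ is a $p$-group and $\ell_p(G/K)\geq n-1$. It follows that some chief factor within $T$ is long.

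Let $P\leq T$ be minimal among the characteristic subgroups of $G$ that contain a long chief factor. Given a chief factor $P/P_1$, let $P_0$ be the intersection of the groups $P_1^\alpha$ for $\alpha\in\operatorname{Aut}(G)$. There is no long factor within $P_0$, so there is one within $P/P_0$. This factor is $G$-isomorphic to some $P/P_1^\alpha$. Therefore $P/P_1$ is long.
\end{proof}

\section{finding the regular character}

We first recall a classical construction (see for instance \cite{Is73}). Let $R$ be a $q$-group such that $Z(R)$ is cyclic and $S=R/Z(R)$ is elementary abelian. Commutation makes $S$ a nondegenerate symplectic space over $\mathbb F_q$. Fix a faithful linear character of $Z(R)$. Exactly one irreducible character of $R$ lies over it, and this character has degree $|S|^{1/2}$.

Let a $p$-group $P$, with $p\neq q$, act on $R$ and centralize $Z(R)$. Write $M(S)$ for the complex module of the canonical extension of this character to $RP$, and $\psi$ for the character of $P$ on $M(S)$. A transversal for $Z(R)$ in $R$ gives a basis of $\End(M(S))$. An element $x\in P$ permutes this basis up to scalars, and by (a) it fixes each basis element whose coset it fixes. Taking the trace, we get
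\begin{equation}\label{trace}
|\psi(x)|^2=|C_S(x)|.
\end{equation}
If $x$ centralizes $S$, then it acts as a scalar of $p$-power order and determinant $1$ on a space of $q$-power dimension. So $C_P(S)$ acts trivially on $M(S)$.

\begin{lemma}\label{small}
In this situation suppose that $Z=P'$ is elementary abelian and central in $P$, that $|Z:C_Z(S)|=p$, and that $C_S(Z)=0$. Put $M=M(S)$. Then $C_M(Z)\neq0$. If $P$ acts on $C_M(Z)$ by scalars, then the centralizer in $Sp(S)$ of the image of $Z$ is a $\{p,q\}$-group.
\end{lemma}

\begin{proof}
Choose $x,y\in P$ with $z=[x,y]\notin C_Z(S)$. Then $C_M(Z)=C_M(z)$, and $C_S(z^j)=0$ for $0<j<p$. Put
\[d=\dim M=|S|^{1/2},\qquad t=|\psi(x)|=|C_S(x)|^{1/2},\qquad f=\dim C_M(z).\]
Over the algebraic closure of $\mathbb F_q$, the space $S$ is the sum of the eigenspaces of $z$. They are $P$-invariant, and each belongs to an eigenvalue $\zeta$ of order $p$. On such an eigenspace $x$ is conjugate to $x^y=\zeta x$, so the eigenvalues $\alpha,\zeta\alpha,\dots,\zeta^{p-1}\alpha$ of $x$ have equal multiplicities. Hence $p$ divides $\dim S$, and $t^p\leq d$.

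If $p=2$, then $d\geq q\geq3$. If $p$ is odd, then $2p$ divides $\dim S$, so $d=s^p$ for an integer $s\geq2$, and $t\leq s$. In both cases \eqref{trace} gives
\[pf=\sum_{j=0}^{p-1}\psi(z^j)\geq d-(p-1)>0.\]

The elements $xz^j$ are all conjugate to $x$, so the trace of $x$ on $C_M(z)$ is $\frac1p\sum_j\psi(xz^j)=\psi(x)$. If $x$ acts there as a scalar, then $f=t$, and therefore
\[d\leq pt+p-1.\]
For $p=2$ the number $t$ is an odd integer with $t^2\leq d\leq 2t+1$. So $t=1$ and $d=3$, and $Sp(S)=Sp(2,3)$ has order $2^3\cdot3$. For odd $p$ we get $s^p\leq ps+p-1$, which forces $p=3$ and $s=2$. Then $z$ induces a fixed point free element of order $3$ of $Sp(S)=Sp(6,2)$. Its centralizer is $GU(3,2)$, of order $2^3\cdot3^4$. In both cases $\{p,q\}=\{2,3\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We shall use the following remark, valid whenever $A$ acts on a group $X$.
\begin{itemize}
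\item[$(*)$] If a character $\xi$ of $XA$ lies over some $\varphi\in\Irr(X)$ with $C_A(\varphi)=1$, then $\xi_A$ contains $\rho_A$.
\end{itemize}
Indeed, $\varphi^{XA}$ is then an irreducible constituent of $\xi$, and its restriction to $A$ is $\varphi(1)\rho_A$.

\medskip
\textit{Case 1. The character $\theta$ is not $P$-invariant.}

Let $\nu$ be any linear character of $P$ of order $p$ that is trivial on $C_P(\theta)$, and hence on all its $P$-conjugates. Given $A$ and $\chi$, let $A_1$ be the stabilizer in $A$ of the $P$-orbit of $\theta$. By (a) we may replace $\theta$ by a $P$-conjugate fixed by $A_1$. Then $A_1$ acts on $X=P/C_P(\theta)\Phi(P)$, and $\nu\in\Irr(X)$ has trivial stabilizer. By (b) there is $x\in P$ whose image in $X$ has trivial stabilizer in $A_1$. An element of $A$ that fixes $\theta^x$ lies in $A_1$ and fixes the coset $C_P(\theta)x$, so it is trivial. As $\chi$ lies over $\theta^x$, the remark $(*)$ applies.

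\medskip
\textit{Case 2. The character $\theta$ is $P$-invariant.}

By Clifford's theorem, $\chi_A$ contains $(\eta_{C_A(\theta)})^A$ for some $\eta\in\Irr(RC_A(\theta))$ over $\theta$. Since regular characters induce to regular characters, we need only consider groups $A$ that fix $\theta$, and irreducible $\chi$. Factoring out $\ker\theta$, we may assume that $\theta$ is faithful. Then $Z(R)$ is cyclic and centralized by $PA$, while $[R,P]\neq1$. Put $S=R/Z(R)$, $M=M(S)$ and $Z=P'$, where $M$ affords $\theta$ on $R$. Since $P/Z(P)$ is elementary abelian, $Z$ is elementary abelian and central in $P$.

Let $\hat\theta$ be the canonical extension of $\theta$ to $RPA$. By (d) we have $\chi_A=\hat\theta_A\beta$ for some $\beta\in\Irr(A)$, so it is enough to show that $\hat\theta_A$ contains $\rho_A$. The restriction $\hat\theta_P$ is the character $\psi$ of $P$ on $M$, which does not depend on $A$. By $(*)$, with $X=P$ or $X=Z$, it now suffices to choose $\nu$ and a linear constituent $\lambda$ of $\psi$ or of $\psi_Z$, both independently of $A$, so that
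\[C_A(\lambda)\leq C_A(\nu).\]

If $\psi$ has a nonprincipal linear constituent $\lambda$, let $\nu$ be a power of $\lambda$ of order $p$. We may therefore assume that $P$ acts trivially on $C_M(Z)$. Collect the irreducible $Z$-submodules of $S$ according to their kernels. This gives a $P$-invariant orthogonal decomposition
\[S=S_0\perp S_1\perp\dots\perp S_m,\]
where $S_0=C_S(Z)$ and the kernels $Z_i=C_Z(S_i)$ for $i\geq 1$ are distinct subgroups of index $p$ in $Z$. The group $R$ is the central product of the inverse images of the $S_i$. By the uniqueness in (d) we thus have $M=M_0\otimes\dots\otimes M_m$, where $M_i=M(S_i)$. Hence $C_M(Z)$ contains
\[M_0\otimes C_{M_1}(Z)\otimes\dots\otimes C_{M_m}(Z).\]
All the factors are nonzero by Lemma \ref{small}, so $P$ acts by scalars on each of them. As $[R,P]\neq1$, we have $m\geq1$. By Lemma \ref{small} again, the centralizer of the image of $Z$ in $Sp(S_1)$ is a $\{p,q\}$-group.

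By \eqref{trace}, $Z/Z_1$ acts nontrivially on $M_1$, so a linear character $\lambda$ of $Z$ with kernel $Z_1$ occurs in $M_1$. It also occurs in $M$, because $Z$ has nonzero fixed vectors in every $M_i$. Let $\nu$ be any linear character of order $p$ of the nontrivial group $P/C_P(S_1)$. An element $a\in C_A(\lambda)$ normalizes $Z_1$ and $S_1$ and centralizes $Z/Z_1$. So it induces a $\{p,q\}'$-element of $Sp(S_1)$ that commutes with the image of $Z$. Thus $a$ centralizes $S_1$. It follows that $[P,a]\leq C_P(S_1)$, and so $a$ fixes $\nu$.
\end{proof}

\section{bounding the length on a chief factor}

\begin{proof}[Proof of Theorem \ref{B}]
Since $p$ divides $|G|$, it does not divide $|A|$. By (a), $A$ has no nontrivial fixed point on any $A$-invariant $p$-section of $G$. In particular $B<A$. Keeping $G$ and $A$ fixed, choose a counterexample with $B$ as large as possible, and put
\[K=C_G(W),\qquad \bar G=G/K,\qquad D=N_A(K),\qquad n=\ell_p(\bar G).\]
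Then $n\geq\ell(A:B)\geq1$. Also $O_p(\bar G)=1$, since $\bar G$ is faithful and irreducible on $W$. As $B$ centralizes $W$, it lies in $D$ and centralizes $\bar G$.

Put $N=O_{p'}(\bar G)$ and let $L/N$ be the subgroup of $\bar G/N$ given by Lemma \ref{long}. Choose a $D$-invariant Sylow $p$-subgroup $P$ of $L$ and put $H=N_{\bar G}(P)$. Then $P\cong L/N$, and $\bar G=NH$ by the Frattini argument.

\medskip
\textit{Step 1. If $B\leq C\leq D$ and $[P,C]$ lies in a proper $H$-invariant subgroup of $P$, then $C=B$. In particular $B=C_D(\bar G)\lhd D$.}

\smallskip
Let $P_1$ be a maximal proper $H$-invariant subgroup of $P$ containing $[P,C]$. Then $X=L/NP_1$ is a $p$-chief factor of $G$ centralized by $C$. If $C>B$, the choices of $L$ and $B$ give
\[n-1\leq\ell_p(G/C_G(X))<\ell(A:C)\leq\ell(A:B)-1\leq n-1,\]
which is absurd. For the last assertion take $C=C_D(\bar G)$.

\medskip
\textit{Step 2. The group $\bar G(D/B)$ has a module $U$ over $\mathbb F_p$ such that $\bar G$ is faithful on $U$ and $C_U(D)=0$.}

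\smallskip
By the Jordan--H\"older theorem, the $GB$-module $W$ is a composition factor of some $p$-chief factor $V$ of $GA$ within $G$. The module $V$ is completely reducible for $G$, and hence for $GB$ because $p\nmid|B|$. So we may regard $W$ as a $GB$-submodule of $V$. Put $U=\sum_{d\in D}W^d$. As $B\lhd D$, the group $B$ centralizes $U$. For $a\in A$, every irreducible $G$-submodule of $U^a$ has kernel $K^a$. Therefore $\bar G$ acts faithfully on $U$, and the sum of the $U^a$ over a right transversal for $D$ in $A$ is direct. If $u\in C_U(D)$, the corresponding sum $\sum_a u^a$ lies in $C_V(A)=0$, and so $u=0$.

\medskip
\textit{Step 3. For every linear character $\nu$ of $P$ of order $p$ there is $h\in H$ with $C_D(\nu^h)=B$.}

\smallskip
Let $\Omega$ be the $H$-orbit of $\nu$ and let $E$ be the setwise stabilizer of $\Omega$ in $D$. By (a), $E$ fixes a member of $\Omega$, so by (b) it has a nontrivial fixed point on $P/\Phi(P)$. Hence $E$ is a proper subgroup of $A$, and the regular orbit hypothesis applies to it. Put $C=C_E(\Omega)$. Lemma \ref{orbit} gives $h\in H$ with $C_D(\nu^h)=C_E(\nu^h)=C$. Now $B\leq C$, and $[P,C]$ lies in the proper $H$-invariant subgroup $\bigcap_{\mu\in\Omega}\ker\mu$ of $P$. So $C=B$ by Step 1.

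\medskip
\textit{Step 4. The contradiction.}

\smallskip
The group $F(\bar G)$ is a $p'$-group containing its centralizer, so $P$ acts nontrivially on $O_q(\bar G)$ for some $q\neq p$. By (c) there is a characteristic $q$-subgroup $R$ of $\bar G$ with $R/Z(R)$ elementary abelian and $[R,P]\neq1$. Since $R(D/B)$ is a $p'$-group, its Brauer character $\chi$ on $U$ is an ordinary character. The restriction $\chi_R$ is faithful and $\bar G$-invariant. Choose an irreducible constituent $\theta$ of $\chi_R$ with $[R,P]\not\leq\ker\theta$.

Let $\nu$ be the character that Theorem \ref{C} provides for $\theta$, and take $h$ as in Step 3. As $h$ normalizes $R$ and $P$, the character $\nu^h$ has the property in Theorem \ref{C} with respect to $\theta^h$, which is again a constituent of $\chi_R$. The stabilizer of $\nu^h$ in $D/B$ is trivial. Hence $\chi_{D/B}$ contains $\rho_{D/B}$, and so $C_U(D)\neq0$. This contradicts Step 2.
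\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $n=\ell_p(G/[G,B])$. By hypothesis $G$ embeds in the direct product of the isomorphic groups $G/[G,B]^a$, $a\in A$, so $\ell_p(G)=n$. We may assume that $n\geq1$. Apply Lemma \ref{long} to the quotient of $G/[G,B]$ by its largest normal $p'$-subgroup. We obtain a $p$-chief factor $W$ of $G$ above $[G,B]$ with $\ell_p(G/C_G(W))\geq n-1$. Since $B$ centralizes $W$, Theorem \ref{B} gives $n-1<\ell(A:B)$.
\end{proof}

\end{document}
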